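# Deciding Exact Acceleration for Guarded Linear Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which integer loops with an affine update and a conjunctive linear guard can be *accelerated* exactly. For loops without guards, Boigelot showed how to decide whether iteration preserves Presburger-definability, and whether it preserves recognizability by automata in base $r$. For loops with guards, he gave a sufficient condition and left the general case open. We give necessary and sufficient conditions for both properties, and for definability of the transitive closure. All three conditions are decidable, in every dimension and for arbitrary eigenvalues. They refer to the *core* of the loop, a computable invariant subspace that describes its long runs. Guards lead to a new phenomenon: some loops preserve Presburger-definability although their transitive closure is not Presburger-definable.

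## 1 Introduction

The reachable states of an integer program can rarely be computed by unrolling its loops. *Acceleration* computes the effect of all iterations of a loop in one step. To continue the analysis afterwards, the result must be expressible in the same formalism as the input. The two standard formalisms are Presburger arithmetic and finite automata that read numbers in base $r$.

Boigelot [2, 3] characterized the affine maps $x \mapsto Ax+b$ whose iteration stays within these formalisms. For Presburger arithmetic, his condition says that $A$ has finitely many powers. This *finite monoid property* is the standard criterion for exact acceleration [7]. It remains sufficient when the loop has a guard, but it is no longer necessary. To the best of our knowledge, the decision problem for guarded loops has remained open since Boigelot's work.

We solve this problem. One obstacle is that deciding whether a given state satisfies a linear guard forever is the Positivity Problem for linear recurrences [17]. We avoid it by considering all long runs together and never following a single orbit.

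## 2 Overview and Contributions

Consider the following loop, which computes a remainder:

```
while (x >= 1 && y >= x)
    y = y - x;
```

After $n$ iterations, the second variable has the value $y-nx$. So the transitive closure expresses divisibility, and it is not Presburger-definable. The finite monoid property fails as well.

Nevertheless, the loop can be accelerated. If we start in the set $x\ge1 \land y\ge5x \land \mathit{odd}(y)$, then the reachable states are
$$x\ge1\ \land\ y\ge0\ \land\ (\mathit{odd}(x)\lor\mathit{odd}(y)).$$
We get a Presburger formula for *every* Presburger-definable initial set. The reason is that runs of length $n$ start in the cone $0\le nx\le y$, and these cones shrink to a ray. Apart from finitely many values of $x$, every inequation that mentions $y$ eventually has a constant truth value on them. What remains are congruences and conditions on $x$, and these are easy to track.

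Automata can express more than inequations and congruences, and for them the same loop cannot be accelerated, in any base. Without guards, this situation cannot occur [3].

To treat arbitrary loops, we proceed in two steps. First, we split off the directions in which the guard confines long runs to a bounded range. These directions only contribute a finite amount of control. What is left is the *core*, a subspace $L$ on which the update acts by an invertible matrix $B$. Second, we classify cores. For loops with arbitrarily long runs, the result is as follows:

| Property | Holds iff |
|---|---|
| the transitive closure is Presburger-definable | $B^p=I$ for some $p\ge1$ |
| $r$-definability is preserved | $B^p=r^mI$ for some $p\ge1$, $m\ge0$ |
| Presburger-definability is preserved | the core is *tame* (Def. 14) |

Thus, our contributions are **(1)** a reduction of every loop to its core, **(2)** the three characterizations above, **(3)** decision procedures for them, and **(4)** an exact acceleration technique for tame cores, which go beyond the finite monoid property.

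**Outline:** Sect. 3 fixes notation, and Sect. 4 introduces the core. Sects. 5 and 6 treat automata and Presburger formulas, and Thm. 19 collects the results. We compare with earlier work in Sect. 7 and conclude in Sect. 8. The proofs are in App. A.

## 3 Preliminaries

A *form* is a linear function $h:\mathbb R^d\to\mathbb R$ with integer coefficients. It is *primitive* if its coefficients are coprime. We write $hA$ for the form $x\mapsto h(Ax)$. A *ray* is a set $\mathbb R_{\ge0}v$ with $v\neq0$. A convex cone is *pointed* if it contains no line.

**Loops:** A *loop* of dimension $d$ has the shape
$$\mathbf{while}\ \bigwedge_{\gamma\in\Gamma}\gamma(x)\ge c_\gamma\ \mathbf{do}\ x\leftarrow Ax+b \tag{$\mathcal T$}$$
where $x$ ranges over $\mathbb Z^d$, $A\in\mathbb Z^{d\times d}$, $b\in\mathbb Z^d$, $\Gamma$ is a finite set of forms, and $c_\gamma\in\mathbb Z$. Equations and strict inequations can be expressed in this way. We put $f(x)=Ax+b$ and
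$$P_n=\{x\in\mathbb R^d\mid \gamma(f^i(x))\ge c_\gamma \text{ for all }\gamma\in\Gamma,\ 0\le i<n\},$$
$$C_n=\{v\in\mathbb R^d\mid \gamma(A^iv)\ge0\text{ for all }\gamma\in\Gamma,\ 0\le i<n\},\qquad C_\infty=\bigcap_nC_n.$$
If $P_n\ne\varnothing$, then $C_n$ is its recession cone. We write $x\to^ny$ if $x\in P_n\cap\mathbb Z^d$ and $y=f^n(x)$. The *closure* $\to^*$ is the union of all $\to^n$. The images of a set $S$ under $\to^n$ and $\to^*$ are $\mathsf{post}^n(S)$ and $\mathsf{post}^*(S)$. The loop is *bounded* if $\to^n$ is empty for some $n$.

**Example 1 (Running Example).** We extend the loop from Sect. 2 by a third variable:
$$\mathbf{while}\ x\ge1\land y\ge x\land 0\le z\le9\ \mathbf{do}\ (x,y,z)\leftarrow(x,\ y-x,\ 2z-3) \tag{$\mathcal T_{rem}$}$$
Here, $\Gamma=\{x,\ y-x,\ z,\ -z\}$.

**Definable Sets:** A set is *Presburger-definable* if it is first-order definable in $(\mathbb Z,+,<)$. Equivalently, it is a Boolean combination of linear inequations and congruences. Also equivalently, it is a finite union of sets $y+\mathbb Nv_1+\dots+\mathbb Nv_k$ [11].

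For $r\ge2$, a set is *$r$-definable* if it is definable in $(\mathbb Z,+,<,V_r)$, where $V_r(x)$ is the largest power of $r$ that divides $x\neq0$. A subset of $\mathbb N^d$ is $r$-definable iff its base-$r$ encodings form a regular language over $\{0,\dots,r-1\}^d$ [5]. We write the most significant digit first and allow leading zeros. Both theories are decidable, and all these translations are effective.

**Definition 2 (Preservation).** Let $\mathcal D$ be the class of Presburger-definable sets or the class of $r$-definable sets. A loop *preserves* $\mathcal D$ if $\mathsf{post}^*(S)\in\mathcal D$ for every $S\subseteq\mathbb Z^d$ in $\mathcal D$. It does so *effectively* if a formula for $\mathsf{post}^*(S)$ can be computed from a formula for $S$.

If $\to^*$ belongs to $\mathcal D$, then the loop preserves $\mathcal D$. In particular, bounded loops preserve both classes.

## 4 The Core of a Loop

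Let $E=A^d\,\mathbb R^d$. This subspace is rational, and $A$ is invertible on it.

**Definition 3 (Core).** The *core* of $\mathcal T$ consists of the subspace $L=\bigcap_n\operatorname{span}(C_n\cap E)$, the linear map $B=A|_L$, and the cones $C_n\cap L$.

To compute $L$, we discard the constraints that can be satisfied with arbitrary slack. For $\Delta\subseteq\Gamma$, a *mode* of $\Delta$ is a vector $v\in E$ such that, for some real $\lambda>0$,

- $\gamma(A^iv)=\lambda^i\gamma(v)\ge0$ for all $\gamma\in\Delta$ and $i\in\mathbb N$, and
- $\gamma(v)>0$ for some $\gamma\in\Delta$.

By the Cayley–Hamilton theorem, it suffices to consider $i\le d$. So modes can be found with real arithmetic. We start with $\Delta=\Gamma$. As long as $\Delta$ has a mode $v$, we remove all $\gamma$ with $\gamma(v)>0$. From now on, $\Delta$ denotes the final set.

**Lemma 4 (Computing the Core).** *We have $L=\{v\in E\mid\gamma(A^iv)=0\text{ for all }\gamma\in\Delta,\ i\in\mathbb N\}$. So $L$ is rational and computable, and $AL=L$. Moreover:*

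*(a) One can compute an $N\ge1$ such that every $v\in E$ with $\gamma(A^iv)\ge0$ for all $\gamma\in\Delta$ and $i<N$ lies in $L$.*

*(b) For every $n$, there is a $v\in L$ with $\gamma(A^iv)>0$ for all $\gamma\in\Gamma\setminus\Delta$ and $i<n$.*

**Example 5.** For $\mathcal T_{rem}$, the mode $(0,1,0)$ removes $y-x$. Afterwards $(1,0,0)$ is a mode, and it removes $x$. The set $\{z,-z\}$ has no mode. So $L$ is the plane $z=0$, and $B(x,y)=(x,y-x)$.

Part (b) says that the remaining constraints leave room in all directions of $L$.

**Definition 6 (Full Loop).** A loop is *full* if $\det A\ne0$ and, for every $n$, the open cone
$$K_n=\{v\in\mathbb R^d\mid\gamma(A^iv)>0\text{ for all }\gamma\in\Gamma,\ 0\le i<n\}$$
is non-empty.

For full loops, $K_n$ is dense in $C_n$. If $v\in K_n$, then $x+tv\in P_n$ for all large $t$, uniformly for $x$ in a bounded set. So full loops have integer runs of every length.

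By part (a), a long run eventually cycles through finitely many cosets of $L$. We identify each coset of the lattice $L\cap\mathbb Z^d$ with $\mathbb Z^{\dim L}$ by choosing an origin and a basis.

**Theorem 7 (Reduction to Full Loops).** *One can compute $t\in\mathbb N$ and finitely many cosets $Z_j\subseteq\mathbb Z^d$ of $L\cap\mathbb Z^d$, each with a number $p_j\ge1$ and a full loop $\mathcal T_j$ on $Z_j$, such that:*

*(a) $\mathcal T_j$ has the matrix $B^{p_j}$ and the cones $C_{np_j}\cap L$.*

*(b) For $x,y\in Z_j$, we have $x\to^ny$ iff $p_j$ divides $n$ and $\mathcal T_j$ leads from $x$ to $y$ in $n/p_j$ steps.*

*(c) Every run of length at least $2t$ is in some $Z_j$ after $t$ steps.*

*The loop $\mathcal T$ is bounded iff the list of cosets is empty. It (effectively) preserves $\mathcal D$ iff all $\mathcal T_j$ do, and its closure is in $\mathcal D$ iff all their closures are.*

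**Example 8.** In $\mathcal T_{rem}$, the only cycle of $z\mapsto2z-3$ is the fixed point $3$. So there is one coset, given by $z=3$. Its full loop is the loop from Sect. 2.

## 5 Acceleration with Automata

To show that a full loop does not preserve $r$-definability, we construct a set of reachable states that contains every digit pattern and is nevertheless small. No automaton accepts such a set.

**Definition 9 (Spread and Large Sets).** For $T\subseteq\mathbb Z^d$, let $D(T)$ be the topological closure of $\{y/r^j\bmod\mathbb Z^d\mid y\in T,\ j\in\mathbb N\}$ in the torus $\mathbb R^d/\mathbb Z^d$. We call $T$ *spread* if $D(T)$ is the whole torus. We call $T$ *large* if

- its *density* $\limsup_{R\to\infty}|T\cap[-R,R]^d|/(2R)^d$ is positive, and
- for all sufficiently large primes $q$, it meets every residue class in $(\mathbb Z/q)^d$.

**Lemma 10 (Spread Sets are Large).** *Every $r$-definable spread set is large.*

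We apply this to initial sets $\{x\mid h(x)=\alpha r^{2j}\text{ for some }j\}$. If iterating the loop moves these hyperplanes into infinitely many directions, then the reachable set is spread. If $|\det A|>1$, then it has density $0$. If $|\det A|=1$, then a suitable choice of $h$ and $\alpha$ makes it miss a residue class modulo infinitely many primes.

**Theorem 11 (Preserving $r$-Definability).** *A full loop preserves $r$-definability iff $A^p=r^mI$ for some $p\ge1$ and $m\ge0$. In that case, it does so effectively.*

**Theorem 12 (Definable Closures).** *For a full loop and any $r\ge2$, the following are equivalent: $\to^*$ is Presburger-definable, $\to^*$ is $r$-definable, and $A$ has finite order. In that case, $\{(x,n,y)\mid x\to^ny\}$ is effectively Presburger-definable.*

In both theorems, sufficiency of the condition on $A$ is known [3, 7]. The new part is necessity.

**Example 13.** For $\mathbf{while}\ 0\le z\le9\ \mathbf{do}\ (x,z)\leftarrow(2x+z,\ z)$, the core is the $x$-axis with $B=2$. So this loop preserves $2$-definability. Boigelot's condition does not apply, since $A$ has the eigenvalues $1$ and $2$. In contrast, no power of the matrix $B$ from Ex. 5 is scalar. So $\mathcal T_{rem}$ does not preserve $r$-definability for any $r$.

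## 6 Acceleration with Presburger Formulas

In Sect. 2, every form was either unchanged by the update, or it had a fixed sign at the start of all long runs. This is exactly the property that we need.

**Definition 14 (Tame Loop).** A form $h$ is *periodic* if $hA^p=h$ for some $p\ge1$. It *settles* if there is an $n$ such that $h\ge0$ on $C_n$ or $h\le0$ on $C_n$. A loop is *tame* if $\det A=\pm1$ and every form is periodic or settles. Its *core is tame* if the same holds for $B$, the cones $C_n\cap L$, and the restrictions of forms to $L$.

**Theorem 15 (Preserving Presburger-Definability).** *A full loop preserves Presburger-definability iff it is tame. In that case, it does so effectively.*

**Deciding Tameness:** Def. 14 quantifies over all forms and all $n$. If $A$ has finite order, then the loop is clearly tame. Otherwise, we reduce the dimension.

**Lemma 16 (Removing a Ray).** *Let $\mathcal T$ be full, where $\det A=\pm1$ and $A$ has infinite order.*

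*(a) If $C_\infty$ is not a ray, then $\mathcal T$ is not tame.*

*(b) Let $C_\infty=\mathbb R_{\ge0}v$, and let $V$ be the smallest rational subspace that contains $v$. Then $Av=\lambda v$ with $\lambda>0$. The update and the constraints with $\gamma(v)=0$ induce a full loop $\mathcal T/V$ on $\mathbb Z^d/(V\cap\mathbb Z^d)$ with determinant $\pm1$. The loop $\mathcal T$ is tame iff $\mathcal T/V$ is.*

We do not know how to decide membership in $C_\infty$. However, we can decide whether $C_\infty$ is a ray.

**Lemma 17 (Ray Test).** *Let $\mathcal T$ be full and $d\ge1$. Then $C_\infty$ is not a ray iff*

*(i) some $v\ne0$ satisfies $\gamma(A^iv)=0$ for all $\gamma\in\Gamma$ and $i<d$,*

*or there are $v\in C_1\setminus\{0\}$ and $\rho>0$ with $Av=\rho v$ such that one of the following holds:*

*(ii) some $w\in C_1\setminus\mathbb Rv$ satisfies $Aw=\mu w+cv$ with $\mu,c\ge0$;*

*(iii) some $w\in\mathbb C^d\setminus\mathbb Cv$ satisfies $Aw=\mu w$ with $|\mu|\le\rho$, and $\gamma(w)=0$ for all $\gamma\in\Gamma$ with $\gamma(v)=0$.*

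These conditions are sentences of real arithmetic. If they fail, then any eigenvector in $C_1$ with a positive eigenvalue generates $C_\infty$. We can compute one with algebraic entries, and hence we can compute $V$.

**Example 18.** For the core of $\mathcal T_{rem}$, we get the ray $\mathbb R_{\ge0}(0,1)$. The quotient has the single variable $x$, which is not changed. So the core is tame.

The ray can also be irrational. For $\mathbf{while}\ x\ge0\land y\ge0\ \mathbf{do}\ (x,y)\leftarrow(y,\ x-y)$, it is generated by $(\varphi,1)$, where $\varphi$ is the golden ratio. Then $V=\mathbb R^2$, so this loop is tame, too.

Finally, suppose that we add a counter $k\leftarrow k+1$ for the quotient to the loop from Sect. 2. Then $C_\infty$ contains the $k$-axis, and tameness is lost.

**The Decision Procedure:** We can now state the main result.

**Theorem 19 (Deciding Acceleration).** *Let $\mathcal T$ be a loop and $r\ge2$.*

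1. *The closure $\to^*$ is Presburger-definable iff it is $r$-definable. This holds iff $\mathcal T$ is bounded or $B$ has finite order.*
2. *$\mathcal T$ preserves $r$-definability iff it is bounded or $B^p=r^mI$ for some $p\ge1$ and $m\ge0$.*
3. *$\mathcal T$ preserves Presburger-definability iff it is bounded or its core is tame.*

*All three properties are decidable. Whenever one of them holds, the corresponding formulas for $\to^*$ or $\mathsf{post}^*(S)$ can be computed.*

## 7 Related Work

The closest work is Boigelot's [2, 3]. For loops without guards, he proved that $r$-definability is preserved iff some power of $A$ is diagonalizable with eigenvalues in $\{0,r^m\}$. For Presburger-definability, the condition is the same with $m=0$. He also showed that these conditions are sufficient for conjunctive guards. Thm. 19 recovers his characterizations for $\Gamma=\varnothing$, where $L=E$ and no non-zero form on $L$ settles.

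Finkel and Leroux [7] accelerate maps with the finite monoid property under arbitrary Presburger guards. Difference bounds and octagonal relations have Presburger-definable closures as well [6, 4]. These results allow guards or non-determinism that we do not consider, but they give sufficient conditions only. Other techniques handle more matrices by using non-linear formulas [8] or by approximating [14].

The proof of Lemma 4 uses Tiwari's eigenvector argument for termination [18]. Leike and Heizmann [16] separate a bounded part of an infinite run from directions in the cone of the guard. Genaim [10] removes eigen-directions and then applies a fixed-point argument to decide the existence of multiphase ranking functions for affine loops, which is close to our computation of $\Delta$.

Termination of our loops is decidable [13]. Boundedness is studied in [9], and runtimes and nontermination of linear-constraint loops are studied in [20, 21]. We obtain a test for boundedness as a by-product and do not claim it as a contribution. The density argument in Lemma 10 is of a kind that is familiar from proofs of Cobham's theorem, see [5].

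## 8 Conclusion

We showed that exact acceleration is decidable for affine integer loops with conjunctive linear guards, both for Presburger formulas and for automata. As a consequence, consider a flat counter system in which each cycle is such a loop and is bounded or has a tame core. Then the states reachable from a Presburger-definable set are effectively Presburger-definable.

We have neither implemented the procedures nor analyzed their complexity. Our proofs rely on convexity, so they do not cover disjunctive guards.

## References

1. G. Birkhoff. Linear transformations with invariant cones. *Amer. Math. Monthly* 74, 1967.
2. B. Boigelot. *Symbolic Methods for Exploring Infinite State Spaces.* PhD thesis, Université de Liège, 1998.
3. B. Boigelot. On iterating linear transformations over recognizable sets of integers. *Theor. Comput. Sci.* 309, 2003.
4. M. Bozga, C. Gîrlea, R. Iosif. Iterating octagons. TACAS 2009.
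5. V. Bruyère, G. Hansel, C. Michaux, R. Villemaire. Logic and $p$-recognizable sets of integers. *Bull. Belg. Math. Soc.* 1, 1994.
6. H. Comon, Y. Jurski. Multiple counters automata, safety analysis and Presburger arithmetic. CAV 1998.
7. A. Finkel, J. Leroux. How to compose Presburger-accelerations: Applications to broadcast protocols. FSTTCS 2002.
8. F. Frohn. A calculus for modular loop acceleration. TACAS 2020.
9. F. Frohn, J. Giesl, P. Giesl, N. Lommen. On deciding constant runtime of linear loops. arXiv:2601.08492, 2026.
10. S. Genaim. Deciding the existence of multiphase-linear ranking functions for affine loops. arXiv:2612.22710, 2026.
11. S. Ginsburg, E. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
12. K. Ireland, M. Rosen. *A Classical Introduction to Modern Number Theory.* Springer, 1990.
13. M. Hosseini, J. Ouaknine, J. Worrell. Termination of linear loops over the integers. ICALP 2019.
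14. B. Jeannet, P. Schrammel, S. Sankaranarayanan. Abstract acceleration of general linear loops. POPL 2014.
15. L. Kronecker. Zwei Sätze über Gleichungen mit ganzzahligen Coefficienten. *J. Reine Angew. Math.* 53, 1857.
16. J. Leike, M. Heizmann. Geometric nontermination arguments. TACAS 2018.
17. J. Ouaknine, J. Worrell. On linear recurrence sequences and loop termination. *ACM SIGLOG News* 2(2), 2015.
18. A. Tiwari. Termination of linear programs. CAV 2004.
19. J. S. Vandergraft. Spectral properties of matrices which have invariant cones. *SIAM J. Appl. Math.* 16, 1968.
20. On the termination of linear constraint loops. arXiv:2612.20477, 2026.
21. The arithmetic of nontermination in linear constraint loops. arXiv:2612.23692, 2026.

## A Proofs

We use the following classical facts.

- **Perron–Frobenius for cones** [1, 19]. Suppose that a linear map leaves a non-zero pointed closed convex cone invariant. Then the spectral radius of its restriction to the span of the cone is an eigenvalue with an eigenvector in the cone.
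- **Kronecker** [15]. If all eigenvalues of a non-singular integer matrix have modulus at most $1$, then they are roots of unity.
- **Primes.** A rational number that is not a square is a quadratic non-residue modulo infinitely many primes [12]. A non-constant integer polynomial has a root modulo infinitely many primes (Schur).

By compactness, a decreasing sequence of non-zero closed cones has a non-zero intersection. We reduce rational numbers only modulo primes that do not divide their denominators.

We also need three observations for the case $\det A=\pm1$. Put $\partial h=hA-h$. The space of rational linear forms is the direct sum of $\ker\partial^d$ and $U=\operatorname{im}\partial^d$.

Write $b=b_0+b_1$ with $b_0\in\ker(A-I)^d$ and $b_1\in\operatorname{im}(A-I)^d$, and choose $y_0\in\mathbb Q^d$ with $(I-A)y_0=b_1$. Then $f^n(y_0)-y_0\in\ker(A-I)^d$, so
$$h(f^n(y_0))=h(y_0)\qquad\text{for all }h\in U,\ n\in\mathbb Z. \tag{1}$$

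If $\partial^2h=0$, then induction in both directions gives
$$h(f^n(x))=h(x)+n\,\bigl(\partial h(x)+h(b)\bigr)+\tfrac{n(n-1)}2\,\partial h(b)\qquad\text{for all }n\in\mathbb Z. \tag{2}$$

Finally, $A$ maps primitive forms to primitive forms. So $A^p(\ker h)=\ker h$ implies $hA^p=\pm h$. Hence
$$\text{if $h$ is not periodic, then the hyperplanes $A^n(\ker h)$ are pairwise distinct.} \tag{3}$$

### Proof of Lemma 4

Let $L'$ be the subspace in the statement. It is rational and $A$-invariant. Since $A$ is invertible on $E$, it is invertible on $L'$ and on $E/L'$. We first prove (a) and (b) for $L'$.

(a) Let $D_n$ be the cone of all $v\in E/L'$ with $\gamma(A^iv)\ge0$ for $\gamma\in\Delta$ and $i<n$. Suppose that all $D_n$ are non-zero. Then their intersection is a non-zero closed convex invariant cone. It is pointed by the definition of $L'$. So it contains an eigenvector with a positive eigenvalue. Any lift of this vector to $E$ is a mode of $\Delta$, a contradiction. Hence $D_N=\{0\}$ for some $N\geq 1$, which we find by linear programming.

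(b) Let $v_1,\dots,v_k$ be the modes in the order in which they were found. They lie in $L'$, as the forms in $\Delta$ were never removed. A form that is removed in step $j$ vanishes on the orbits of $v_1,\dots,v_{j-1}$ and is positive on the orbit of $v_j$. So for fixed $n$ and small $\varepsilon>0$, the vector $\sum_j\varepsilon^jv_j$ is as required.

By (a), $C_N\cap E\subseteq L'$. By (b), every $C_n\cap L'$ has interior points in $L'$. Thus $L=L'$. ∎

### Proof of Theorem 7

Let $\pi:\mathbb R^d\to\mathbb R^d/L$ be the projection. Since $L$ is rational, $\pi(\mathbb Z^d)$ is a lattice. The map $f$ and the forms in $\Delta$ descend to $\mathbb R^d/L$. With $N$ from Lemma 4, let $X$ be the set of all
$$\xi\in\pi(\mathbb Z^d)\cap\pi(f^d(\mathbb R^d))\quad\text{with}\quad\gamma(f^i(\xi))\ge c_\gamma\ \text{ for all }\gamma\in\Delta,\ i<N.$$
The affine space $\pi(f^d(\mathbb R^d))$ has the direction $E/L$. By Lemma 4(a), the constraints define a bounded polyhedron in it. So $X$ is finite and computable.

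For each $\xi_j$ that lies on a cycle of $f$ within $X$, let $p_j$ be the length of this cycle, and let $Z_j=\pi^{-1}(\xi_j)\cap\mathbb Z^d$. The loop $\mathcal T_j$ has the update $f^{p_j}$ and the guard $x\in P_{p_j}$. We omit the constraints that stem from $\Delta$, as they hold everywhere on $Z_j$. By Lemma 4(b), $\mathcal T_j$ is full. Claims (a) and (b) hold by construction.

Let $t=d+|X|+N$. For a run $x_0\to x_1\to\cdots$ of length at least $2t$, we have $\pi(x_i)\in X$ for $d\le i\le t$. Two of these values coincide, so $\pi(x_t)$ lies on a cycle within $X$. This proves (c). As full loops have runs of every length, $\mathcal T$ is bounded iff there is no $Z_j$.

By (b), the closure of $\mathcal T_j$ is the restriction of $\to^*$ to $Z_j$. So its image operator satisfies $\mathsf{post}_j^*(S)=\mathsf{post}^*(S)\cap Z_j$ for $S\subseteq Z_j$. Conversely, (b) and (c) give
$$\mathsf{post}^*(S)=\bigcup_{n<2t}\mathsf{post}^n(S)\ \cup\ \bigcup_j\bigcup_{i<p_j}\mathsf{post}^i\bigl(\mathsf{post}_j^*(\mathsf{post}^t(S)\cap Z_j)\bigr).$$
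The same decomposition expresses $\to^*$ in terms of the closures of the $\mathcal T_j$. This proves the remaining claims. ∎

### Proof of Lemma 10

Split $T$ into its intersections $T'$ with the orthants. One of the closed sets $D(T')$ has an interior point. As $D(T')$ is invariant under multiplication by $r$, it is then the whole torus. After a reflection, we may therefore assume $T\subseteq\mathbb N^d$.

Let $\Sigma=\{0,\dots,r-1\}^d$, and let $[u]\in\mathbb N^d$ be the value of $u\in\Sigma^*$. For $u\in\Sigma^k$, some point $y/r^j\bmod\mathbb Z^d$ with $y\in T$ lies in the open box $([u]+(0,1)^d)/r^k$. Then $u$ is a factor of an encoding of $y$.

Take an automaton for the encodings of $T$ with $e$ states, all of them reachable and co-reachable. Some strongly connected component can read every word internally. Otherwise, choose an unreadable word for each component and concatenate these words to a word $u$. Then $u^e$ is not a factor of any accepted word, a contradiction.

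Fix a state $s$ in this component. Every $u\in\Sigma^k$ extends to a word $u'uu''$ that leads from $s$ to $s$, where $|u'|,|u''|<e$. So at least $r^{kd}/e^2$ words of one length $m<k+2e$ lead from $s$ to $s$. Fix a word $u_0$ that leads to $s$ and a word $u_1$ that is accepted from $s$. Adding $u_0$ and $u_1$ yields $r^{kd}/e^2$ elements of $T$ in a box of side $r^{k+O(1)}$. Hence $T$ has positive density.

A hyperplane contains the values of at most $r^{m(d-1)}$ words of length $m$. So for large $k$, there are words $w_0,\dots,w_d$ of length $m$ from $s$ to $s$ such that the vectors $a_i=[w_i]-[w_0]$, $1\le i\le d$, are linearly independent.

Let $q$ be a prime that divides neither $r$ nor $\det(a_1,\dots,a_d)$. The blocks $z_i=w_0^{q-2}w_i$ satisfy $r^{|z_i|}\equiv1\pmod q$ and $[z_i]-[z_0]=a_i$. Concatenate $dq$ blocks, where $z_i$ occurs $n_i<q$ times for $i\ge1$ and all other blocks are $z_0$. The resulting word $w$ satisfies $[w]\equiv\sum_in_ia_i\pmod q$, which can be any residue. Hence $[u_0wu_1]\in T$ takes every residue as well. ∎

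### Proof of Theorem 11

**Sufficiency.** We recall the argument from [3]. Let $F=f^p$, so $F(x)=\lambda x+e$ with $\lambda=r^m$. Put $F^*(S)=\bigcup_kF^k(S)$. If $\lambda=1$, then $F^*(S)=S+\mathbb Ne$. Otherwise, the injective map $\psi(x)=(\lambda-1)x+e$ satisfies $\psi(F(x))=\lambda\psi(x)$. So $F^*(S)=\psi^{-1}(\bigcup_k\lambda^k\psi(S))$, and multiplication by $\lambda^k$ appends $mk$ zeros to an encoding. In both cases, $F^*$ effectively preserves $r$-definability.

The points $F^k(x)$ move monotonically along a line, and $P_p$ is convex. Hence the states that are reachable from $S$ in a multiple of $p$ steps are $S\cup F(P_p\cap F^*(S\cap P_p))$. Applying $\mathsf{post}^i$ for $i<p$ yields $\mathsf{post}^*(S)$.

**Necessity.** Assume that no positive power of $A$ equals $r^mI$ for any $m\geq0$. Then $d\ge1$. Below, we choose a non-zero form $h$ and an integer $\alpha\ge1$. We always scale $h$ such that it is primitive and takes a positive value on every $K_n$. This is possible, as the $K_n$ are non-empty, open, and decreasing. Let
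$$S=\{x\in\mathbb Z^d\mid h(x)=\alpha r^{2j}\text{ for some }j\in\mathbb N\},\qquad T=\mathsf{post}^*(S).$$
The set $S$ is $r$-definable. By Lemma 10, it suffices to make $T$ spread but not large. We first show:
$$\text{if }v\in K_n,\ h(v)=\alpha,\text{ and }k\in\mathbb Z,\text{ then }\ r^kA^nv\bmod\mathbb Z^d\in D(T). \tag{4}$$
The hyperplanes $h=\alpha r^{2j}$ are integer translates of the rational hyperplane $\ker h$. So there are $x_j\in S$ at bounded distance from $r^{2j}v$. For large $j$, we have $x_j\in P_n$ and thus $f^n(x_j)\in T$. Since $f^n(x_j)/r^{2j-k}$ converges to $r^kA^nv$, claim (4) follows.

Next, we show:
$$\text{if there are infinitely many distinct hyperplanes }H_n=A^n(\ker h),\text{ then $T$ is spread.} \tag{5}$$
Letting $k$ grow in (4), we see that $D(T)$ contains the images of arbitrarily large balls in translates of $H_n$. As $H_n/(H_n\cap\mathbb Z^d)$ is compact, $D(T)$ contains the image of a whole translate. Let $\eta_n$ be a primitive form with kernel $H_n$. Then this image is $\{y\mid\eta_n(y)\in\beta+\mathbb Z\}$ for some $\beta$. It has Euclidean distance at most $1/\|\eta_n\|$ from every point of the torus. The norms $\|\eta_n\|$ are unbounded, which proves (5).

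*Case 1: $|\det A|>1$.* Let $\alpha=1$. Each $f^n(S)$ has density $0$. Moreover, $\bigcup_{n\ge k}f^n(S)$ is contained in $f^k(\mathbb Z^d)$, which has density $|\det A|^{-k}$. So $T$ has density $0$ for every $h$.

Suppose that no positive power of $A$ is scalar. Consider the $d$ coordinate forms and their sum. If all their kernels had finite orbits, then all these forms would be eigenvectors of a common power of $A$, and this power would be scalar. So one of them satisfies the premise of (5).

Otherwise, $A^p=\lambda I$ for some $p\geq1$ and $\lambda>1$, and $\log\lambda/\log r$ is irrational. Take any $h$. We have $K_{pt}=K_p$ for $t\ge1$, and the numbers $r^k\lambda^t$ with $k\in\mathbb Z$ and $t\ge1$ are dense in $\mathbb R_{>0}$. By (4), $D(T)$ contains the image of the open cone $K_p\cap\{h>0\}$, which is the whole torus.

*Case 2: $\det A=\pm1$.* Then $A$ has infinite order. We choose a non-periodic $h$, a point $y_1\in\mathbb Q^d$, and $\kappa\in\mathbb Q$ such that $h(f^n(y_1))\in\{\kappa s^2\mid s\in\mathbb Z\}$ for all $n\in\mathbb Z$.

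- If $U$ contains a non-periodic form $h$, take $y_1=y_0$ and $\kappa=h(y_0)$, and use (1).
- Otherwise, $\partial$ is non-zero on $\ker\partial^d$. So there is an $h$ with $\partial h\ne0=\partial^2h$. It is not periodic, and $h$ and $\partial h$ are linearly independent. Put $\kappa=\partial h(b)/2$. Choose $y_1$ with $h(y_1)=0$ and $\partial h(y_1)+h(b)=\kappa$. Then (2) yields $h(f^n(y_1))=\kappa n^2$.

By (3) and (5), $T$ is spread for every $\alpha$. Choose $\alpha\in\{1,2\}$ such that $\kappa=0$ or $\alpha\kappa$ is not a square.

Suppose that $f^n(x)\equiv y_1\pmod q$ for some $x\in S$ and a large prime $q$. Then $x\equiv f^{-n}(y_1)$, so $\alpha r^{2j}\equiv\kappa s^2\pmod q$ for some $j$ and $s$. Hence $\alpha\kappa$ is a non-zero quadratic residue modulo $q$. This fails for infinitely many $q$, so $T$ is not large. ∎

### Proof of Theorem 12

Let $A^p=I$, so $f^p(x)=x+e$. For $k\ge1$, convexity shows that $x\to^{pk}y$ iff $y=x+ke$, $x\in P_p$, and $y-e\in P_p$. Adding fewer than $p$ further steps gives a Presburger formula for $x\to^ny$. Moreover, Presburger-definable relations are $r$-definable.

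Now let $G=\{(x,y)\mid x\to^*y\}$ be $r$-definable, where $d\ge1$. By Thm. 11, $A^p=\lambda I$ with $\lambda=r^m$. Assume $\lambda>1$, and let $F$ and $\psi$ be as in the previous proof. As $\psi(F^k(x))=\lambda^k\psi(x)$ and $\psi(x)$ is integral, every orbit of $f$ has $O(\log R)$ points in $[-R,R]^d$. So $G\subseteq\mathbb Z^{2d}$ has density $0$.

For $v\in K_p$, integer points near $r^jv$ with $j\to\infty$ show that $(v,\lambda^kv)\in D(G)$ for all $k$. As $K_p$ maps onto the torus, $D(G)$ contains $(u,\lambda^ku)$ for all $u\in\mathbb R^d/\mathbb Z^d$ and all $k$. These points are dense. So $G$ is spread, which contradicts Lemma 10. ∎

We prove Lemmas 16 and 17 next, as they are needed for Thm. 15.

### Proof of Lemma 16

(a) We have $C_\infty\ne\{0\}$ by compactness. If $C_\infty$ is not a ray, then the real linear functions that take both signs on it form a non-empty open cone. The periodic forms lie in a proper subspace, as $A$ has infinite order. So some form is not periodic and does not settle.

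(b) As $AC_\infty\subseteq C_\infty$ and $A$ is invertible, we have $Av=\lambda v$ with $\lambda>0$. The rational subspace $V\cap A^{-1}V$ contains $v$, so $AV=V$. A form vanishes on $v$ iff it vanishes on $V$. Hence $\mathcal T/V$ is well defined, and its determinant divides $\det A$. The images of the $K_n$ show that it is full.

The image of $C_n$ is exactly the $n$-th cone of $\mathcal T/V$. Indeed, a lift of a vector from that cone lies in $C_n$ after adding a large multiple of $v$. So a form with $h(v)=0$ is periodic or settles for $\mathcal T$ iff it does so for $\mathcal T/V$.

All other forms settle. For if $h(v)>0$, then the closed cones $C_n\cap\{h\le0\}$ intersect in $\{0\}$, so
$$h>0\text{ on }C_n\setminus\{0\}\qquad\text{for all large }n. \tag{6}$$
The case $h(v)<0$ is symmetric. ∎

### Proof of Lemma 17

If (i) holds, then $C_\infty$ contains a line. If (ii) holds, then the cone spanned by $v$ and $w$ is invariant and contained in $C_1$, so it is contained in $C_\infty$. If (iii) holds, then $v$, $v+\varepsilon\operatorname{Re}w$, and $v+\varepsilon\operatorname{Im}w$ lie in $C_\infty$ for small $\varepsilon>0$, and they do not all lie in $\mathbb Rv$.

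Conversely, suppose that $C_\infty$ is not a ray and that (i) fails. Then $C_\infty$ is non-zero and pointed, and its span $W$ has dimension at least $2$. The spectral radius $\rho>0$ of $A|_W$ has an eigenvector $v\in C_\infty$. Let $s$ be the size of the largest Jordan block of $A|_W$ for $\rho$.

*Case 1: $s\ge2$.* Let $\Pi$ be the spectral projection of $W$ for $\rho$. As $C_\infty$ spans $W$, there is a $z\in C_\infty$ such that $v'=(A-\rho I)^{s-1}\Pi z$ is non-zero. Put $w'=(A-\rho I)^{s-2}\Pi z$. For $t>\rho$, the vector $\sum_{i\ge0}t^{-i-1}A^iz$ lies in $C_1$. It equals $(tI-A|_W)^{-1}z$, which has the expansion
$$(t-\rho)^{-s}\bigl(v'+(t-\rho)\,w'+O((t-\rho)^2)\bigr).$$
Letting $t$ decrease to $\rho$ shows that $v'\in C_1$, and that $\gamma(w')\ge0$ whenever $\gamma(v')=0$. So $w=w'+kv'$ lies in $C_1$ for large $k$. We have $Av'=\rho v'$ and $Aw=\rho w+v'$. Thus (ii) holds for $v'$ and $w$.

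*Case 2: $s=1$.* Then $W=\mathbb Rv\oplus W'$ for an invariant subspace $W'\ne\{0\}$. Let $\Gamma'=\{\gamma\in\Gamma\mid\gamma(v)=0\}$ and
$$C'=\{w\in W'\mid\gamma(A^iw)\ge0\text{ for all }\gamma\in\Gamma',\ i\in\mathbb N\}.$$
This cone contains the projection of $C_\infty$ to $W'$, so it is non-zero.

If $C'$ is not pointed, then $C'\cap-C'$ is a non-zero invariant subspace on which $\Gamma'$ vanishes. An eigenvector in its complexification satisfies (iii). Otherwise, $C'$ contains an eigenvector $w'$ with an eigenvalue $0<\mu\le\rho$. For large $k$, the vector $w=w'+kv$ lies in $C_1$, and $Aw=\mu w+k(\rho-\mu)v$. So (ii) holds. ∎

### Proof of Theorem 15

The following lemma describes the exceptional states, like those with small $x$ in Sect. 2.

**Lemma 20 (Exceptional Subspaces).** *Let $\mathcal T$ be full and tame, let $h$ be a non-periodic form, and let $\alpha\in\mathbb Z$. For some $n$, the set $\{x\in P_n\cap\mathbb Z^d\mid h(x)=\alpha\}$ is covered by finitely many proper rational affine subspaces $H$ with $f(H)=H$.*

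*Proof.* We use induction on $d$. As $h$ is not periodic, $A$ has infinite order. Let $v$, $\lambda$, and $V$ be as in Lemma 16. If $h(v)=0$, then we apply the induction hypothesis to $\mathcal T/V$ and take preimages. This suffices, since runs of $\mathcal T$ project to runs of $\mathcal T/V$.

Let $h(v)\ne0$. By (6), the polyhedron $P_n\cap\{h=\alpha\}$ is bounded for large $n$. So it has finitely many integer points. After increasing $n$, each remaining point starts an infinite run $x_0\to x_1\to\cdots$. The affine hull $H$ of this run satisfies $f(H)=H$. It remains to show that $H\ne\mathbb R^d$.

Assume otherwise, so the differences $x_i-x_j$ span $\mathbb R^d$. The run is not periodic, since $A$ has infinite order. As $f$ is injective, $\|x_k\|$ tends to infinity. Every limit point of $x_k/\|x_k\|$ lies in $C_\infty$. So this sequence converges to $v/\|v\|$, and $\|x_{k+1}\|/\|x_k\|$ converges to $\lambda$. Since $A^k(x_i-x_j)=x_{k+i}-x_{k+j}$, all eigenvalues of $A$ have modulus at most $\lambda$. In particular, $\lambda\ge1$.

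Suppose $\lambda>1$. Then $\lambda$ is irrational, as $\det A=\pm1$. The characteristic polynomial of $A|_V$ is rational, so $A|_V$ has a second eigenvalue. Its eigenvector satisfies Lemma 17(iii), because every $\gamma$ with $\gamma(v)=0$ vanishes on $V$. This is impossible, as $C_\infty$ is a ray.

So $\lambda=1$, and by Kronecker's theorem, some power $A^p$ is unipotent. Then each $\gamma(x_{i+pt})$ is a polynomial in $t$. It is bounded from below for $t\in\mathbb N$, so it is eventually non-decreasing. Therefore $u_k=x_{k+p}-x_k=A^ku_0$ lies in $C_\infty$ for large $k$. As $Av=v$, it follows that $u_k=u_0$ for all $k$. Then $A^p$ fixes all $x_i-x_j$, so $A^p=I$. This is a contradiction. ∎

**Sufficiency.** We show by induction on $d$ that every tame loop, full or not, effectively preserves Presburger-definability. Tameness is inherited when we restrict $A$ and the cones to a rational invariant subspace. It is also inherited when we replace $A$ and $C_n$ by $A^p$ and $C_{np}$. So by Thm. 7, we may assume that the loop is full.

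Let $\phi_S(x)$ and $\phi_P(x)$ be Boolean combinations of congruences and atoms $h(x)\ge c$ that express $x\in S$ and $f^{-1}(x)\in P_1$.

Consider an atom where $h$ is not periodic. Then $h$ settles, so it is bounded from below or from above on some $P_n$. Hence the atom has a constant truth value on $P_n\cap\mathbb Z^d$, except for finitely many values of $h$. By Lemma 20, there are a number $N$ and a finite union $\mathcal H$ of proper rational $f$-invariant affine subspaces such that all these atoms are constant on
$$Q=(P_N\cap\mathbb Z^d)\setminus\mathcal H.$$
Periodicity of a form is decidable, as its least period is bounded in terms of $d$. So we can find $N$ and $\mathcal H$ by enumeration, checking each candidate in Presburger arithmetic. Let $\phi_S'$ and $\phi_P'$ result from replacing these atoms by their values on $Q$.

If $z\in Q$ and $f^{-1}(z)\in P_1$, then $f^{-1}(z)\in Q$. By induction on $n$, it follows that a point $z\in Q$ lies in $\mathsf{post}^n(S)$ iff
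$$\phi_S'(f^{-n}(z))\ \land\ \forall j\in\{0,\dots,n-1\}.\ \phi_P'(f^{-j}(z)). \tag{7}$$
This is a Presburger condition on $(z,n)$. Indeed, if $hA^p=h$, then $h(f^p(x))-h(x)$ is constant. So $h(f^{-n}(z))$ is affine in $(z,n)$ on each residue class of $n$ modulo $p$. For congruences, note that $f$ permutes $(\mathbb Z/m)^d$ and thus has finite order there.

Let $Q'$ be the set of all $z\in Q$ that satisfy (7) for some $n\ge0$. A run of length $n+N$ that starts outside $\mathcal H$ is in $Q$ after $n$ steps. Hence
$$\mathsf{post}^*(S)=\bigcup_{n<N}\mathsf{post}^n(S)\ \cup\ f^N(Q')\ \cup\ \mathsf{post}^*(S\cap\mathcal H).$$
On the integer points of each subspace in $\mathcal H$, the loop restricts to a tame loop of smaller dimension. So the last set is computed by induction.

**Necessity of $\det A=\pm1$.** Let $\mathcal T$ be full, let it preserve Presburger-definability, and assume $\delta=|\det A|\ge2$. The complement of $f(\mathbb Z^d)$ in $\mathbb Z^d$ consists of $\delta^2-\delta\ge2$ cosets of $A^2\mathbb Z^d$. Let $S$ and $S'$ be two of them, and let $T=\mathsf{post}^*(S)$.

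A quantifier-free formula for $T$ yields a modulus $m$ and finitely many linear hyperplanes with the following property. If $u\in\mathbb Z^d$ lies on none of them and $y\equiv y'\pmod m$, then for all large integers $t$,
$$y+tmu\in T\iff y'+tmu\in T.$$
Choose $n$ with $A^n(\mathbb Z/m)^d=A^{n+2}(\mathbb Z/m)^d$. Then there are $x\in S$ and $x'\in S'$ with $f^n(x)\equiv f^n(x')\pmod m$. Choose $v\in K_n\cap A^2\mathbb Z^d$ such that $u=A^nv$ avoids the hyperplanes.

For large $t$, we have $x+tmv\in S\cap P_n$, so $f^n(x)+tmu\in T$. Hence $f^n(x'+tmv)\in T$, say $f^n(x'+tmv)=f^j(s)$ with $s\in S$. The map $f$ is injective, and neither $s$ nor $x'+tmv$ lies in $f(\mathbb Z^d)$. So $j=n$ and $s=x'+tmv\in S'$, a contradiction.

**Necessity of settling.** Now $\det A=\pm1$. Call a set *thin* if it is covered by finitely many affine hyperplanes. A Presburger-definable set that is not thin contains a set $y+\mathbb Nv_1+\dots+\mathbb Nv_d$ with linearly independent $v_i$, so it is large.

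Let $h$ be a non-periodic form, which implies $d\ge2$. We prove:

- **(A)** For every $\alpha\in\mathbb Z$, the set $T_{h,\alpha}=\mathsf{post}^*(\{x\in\mathbb Z^d\mid h(x)=\alpha\})$ is thin.
- **(B)** The form $h$ settles.

First, (A) implies (B). If $h$ does not settle, then it takes both signs on each $K_n$, so $\ker h$ meets $K_n$. Then $P_n$ contains arbitrarily large balls of $\ker h$. So every finite family of hyperplanes that covers $T_{h,0}$ must include $f^n(\ker h)$, for all $n$. By (3), this contradicts (A).

We prove (A) by induction on the least $j$ with $\partial^jh\in U$. As $T=T_{h,\alpha}$ is Presburger-definable, it suffices to show that it is not large.

*Base case: $h\in U$.* Let $\beta=h(y_0)$. By (1), we have $h(f^n(y_0+u))=\beta+h(A^nu)$ for all $n\in\mathbb Z$. If $\alpha\ne\beta$, then $T$ misses the class of $y_0$ modulo all large primes.

Let $\alpha=\beta$. Let $\chi$ be the monic polynomial of least degree $e$ with $h\,\chi(A)=0$. It has integer coefficients and constant term $\pm1$. For infinitely many primes $q$, it has a root $\lambda\not\equiv0$ modulo $q$, and $h,hA,\dots,hA^{e-1}$ are linearly independent modulo $q$. So there is a $u$ with $h(A^nu)\equiv\lambda^n\pmod q$ for $0\le n<e$, and hence for all $n\in\mathbb Z$. Thus $T$ misses the class of $y_0+u$ modulo $q$.

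*Induction step.* We claim that there are a thin set $Y$ and a constant $c$ such that
$$\text{every }y\in T\setminus Y\text{ satisfies }h(f^{-n}(y))=\alpha\text{ for some }0\le n\le c\,(\|y\|+1). \tag{8}$$

Suppose that $\partial h$ is not periodic. Then (A) and (B) hold for $\partial h$ by induction. After possibly negating $h$ and $\alpha$, we have $\partial h\ge0$ on some $C_N$. So the increment $g(x)=h(f(x))-h(x)=\partial h(x)+h(b)$ has a lower bound $-k$ on $P_N$. By (A) for $\partial h$, the set
$$Y=\mathsf{post}^*(\{x\in\mathbb Z^d\mid-k\le g(x)\le0\})$$
is thin. Consider a run $x_0\to\dots\to x_n=y$ with $h(x_0)=\alpha$, $y\notin Y$, and $n\ge N$. Then $g(x_i)\ge1$ for all $i\le n-N$. So $n-N\le h(f^{-N}(y))-\alpha$, which proves (8).

Suppose that $\partial h$ has the period $p$. Then $h'=hA^p-h=\sum_{i<p}(\partial h)A^i$ is non-zero and satisfies $h'A^p=h'$. By (2) for the map $f^p$, there are integers $c_1,c_2$ with
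$$h(f^{pt}(x))=h(x)+t\,(h'(x)+c_1)+\tfrac{t(t-1)}2\,c_2\qquad\text{for all }t\in\mathbb Z.$$
Let $Y$ be the union of the hyperplanes $h'(f^{-i}(y))+c_1=0$ for $0\le i<p$. For $y\notin Y$ and $x=f^{-i}(y)$, the expression $2\,(h(f^{pt}(x))-\alpha)$ is a non-zero integer polynomial in $t$. Its coefficients are $O(\|y\|+1)$, and hence so are its roots. Again, (8) follows.

It remains to derive from (8) that $T$ has density $0$. Fix $k\ge1$ and partition $\mathbb Z^d$ into cubes with $k^d$ points each. By (3), the hyperplanes $f^n(\{h=\alpha\})$ are pairwise non-parallel. So for all but finitely many $n$, their direction is not spanned by integer vectors from $[-k,k]^d$.

For such $n$, the points of the hyperplane in any one cube lie in an affine subspace of dimension at most $d-2$. So there are at most $k^{d-2}$ of them. For $R\ge k$, a hyperplane meets $O((R/k)^{d-1})$ cubes within $[-R,R]^d$. By (8), only $O(R)$ values of $n$ are needed to cover $(T\setminus Y)\cap[-R,R]^d$. Therefore
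$$|T\cap[-R,R]^d|\ \le\ O_k(R^{d-1})+O(R^d/k),$$
where the constant in the last term does not depend on $k$. As $k$ was arbitrary, $T$ has density $0$. ∎

### Proof of Theorem 19

By Thm. 7, boundedness is decidable, and bounded loops have all three properties. Otherwise, there is at least one full loop $\mathcal T_j$, and $\mathcal T$ has one of the properties iff all $\mathcal T_j$ have it. The three conditions on the core do not change when $B$ and $C_n\cap L$ are replaced by $B^{p_j}$ and $C_{np_j}\cap L$. So the equivalences and the effectivity follow from Thms. 7, 11, 12, and 15.

It remains to decide the conditions. Let $\ell=\dim L$. For $\ell=0$, they all hold. Finite order is decidable for rational $\ell\times\ell$ matrices, as the possible orders have a computable bound in terms of $\ell$.

For $\ell\ge1$, some positive power of $B$ equals $r^mI$ for some $m\ge0$ iff $B^\ell/\det B$ has finite order and some positive power of $|\det B|$ is a power of $r$. The latter can be checked by factoring.

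For tameness, we check the determinant of one $\mathcal T_j$. Then we apply Lemmas 17 and 16 repeatedly, until the matrix has finite order or $C_\infty$ is not a ray. The dimension decreases in each round, so this terminates. ∎
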